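\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\par\noindent\textit{Proof: }}{\hfill$\diamond$\par\medbreak}

\def\no{\noindent}
\def\pa{\partial}
\def\Om{\Omega}
\def\om{\omega}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\D{{\mathrm{d}}}
\def\E{{\mathrm{e}}}
\def\I{{\mathrm{i}}}
\def\ee{{\boldsymbol{e}}}
\def\cc{{\boldsymbol{c}}}
\let\ls=\lesssim
\let\ol=\overline
\newcommand{\bydef}{\stackrel{\rm def}{=}}

\begin{document}

\centerline{\Large\bf The Fourier Singular Complement Method}

\medskip
\centerline{\Large\bf in axisymmetric domains: a short convergence proof}

\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ciarlet, Jung, Kaddouri, Labrunie and Zou showed that their Fourier Singular
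Complement Method, applied to the Poisson problem in an axisymmetric domain with
a reentrant edge and a sharp vertex, converges at the rate $h+N^{-1}$. Here $h$
is the mesh size and $N$ the order of the Fourier truncation. We give a short
proof of this theorem, for the same algorithm. The finite element parts of the
discrete singular functions are eliminated algebraically, so they need no error
analysis. What remains is an interpolation error, and the product of two errors
of order~$h^{1/2}$. A single argument covers all the Fourier modes, without
fractional Sobolev spaces or Aubin--Nitsche duality. It requires one angular
derivative of the datum instead of two.
\end{abstract}

\bigskip

\section{Introduction}

The \emph{Singular Complement Method} (SCM) comes from the work of Assous,
Ciarlet and Sonnendr\"ucker on Maxwell's equations~\cite{AsCS98}; Ciarlet and
He~\cite{CiHe03} adapted it to scalar problems in polygons. Ciarlet, Jung,
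Kaddouri, Labrunie and Zou coupled it with a Fourier expansion to solve
$-\Delta u=f$ in prismatic~\cite{PartI} and axisymmetric~\cite{PartII} domains.
The resulting \emph{Fourier Singular Complement Method} (FSCM) was later carried
over to electromagnetic fields~\cite{CiLa11}. The main theorem
of~\cite{PartII} bounds its $H^1$ error by a multiple of $h+N^{-1}$, provided $f$
and $\pa_\theta^2f$ are square integrable.

\medbreak

Other methods reach the optimal rate by grading the mesh~\cite{Hein96}, or by
extracting the singularity coefficient from a first finite element solution and
then solving again. The second idea underlies the dual singular function method
of Blum and Dobrowolski~\cite{BlDo82}; see also \cite{Bren99,KiLe16} for
polygons, and Nkemzi and Jung~\cite{NkJu20} for a postprocessing method at
circular edges. As observed in~\cite[\S1]{PartI}, the SCM uses a non-homogeneous
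boundary condition where Blum and Dobrowolski use a cut-off function.

\medbreak

The proof in~\cite{PartII} follows the algorithm stage by stage. It estimates
the errors on the dual singular functions, on the primal ones, on the
coefficients and on the regular parts, for three families of Fourier modes. This
calls for orthogonal decompositions of a weighted $L^2$ space, fractional
regularity estimates with explicit decay in the Fourier index~$k$, a weighted
Cl\'ement operator, two duality arguments, and several lemmas adapted
from~\cite{PartI}.

\medbreak

We dispense with all of this by means of two cancellations. The finite element
part of the primal function is absorbed by the final Galerkin problem. That of
the dual function is removed by the symmetry of the bilinear form, which turns
the SCM coefficient into the extraction formula of~\cite{BlDo82} plus an explicit
small remainder. We can then use the mechanism familiar
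from~\cite{BlDo82,Bren99}: an error on the coefficient counts only after
multiplication by the distance from the singular function to the finite element
space. For a fixed mode, energy estimates show that both factors are
$O(h^{1/2})$. Keeping track of~$k$ gives an error $O(|k|\,h)$ for $k\ne0$,
where~\cite[Thm~5.1]{PartII} has $O(k^2h)$.

\medbreak

The plan is the following. Section~\ref{sec:setting} fixes the notations.
Section~\ref{sec:dec} treats the splitting of the exact solution, and
Section~\ref{sec:int} its approximation. Each of these two sections quotes one
classical result: the corner expansion for a \emph{fixed} mode, and the weighted
Lagrange interpolation estimate. Both also serve as background
in~\cite{PartII}, and no result of~\cite{PartI,PartII} is used.
Section~\ref{sec:SCM} recalls the algorithm and bounds the error for one mode.
The main theorem follows in Section~\ref{sec:FSCM}.

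\section{The axisymmetric Poisson problem}\label{sec:setting}

\subsection{Geometry and notations}
Let $(r,\theta,z)$ be cylindrical coordinates, and $\om$ a simple polygon in the
half-plane $r>0$, whose closure meets the axis exactly along one side~$\ga_a$.
The other closed sides make up~$\ga_b$. Rotating $\om$ about the axis produces
the domain~$\Om$. Given $f\in L^2(\Om)$, we study the problem:
\emph{Find $u\in H^1_0(\Om)$ such that}
\begin{equation}\label{eq:Poisson}
-\Delta u=f\quad\mbox{in }\Om.
\end{equation}

The geometry is that of~\cite{PartII}. There is one reentrant corner~$\ee$, at
distance $a>0$ from the axis, with angle $\pi/\alpha$, $1/2<\alpha<1$. The
\emph{exponent} of an end of~$\ga_a$, where $\om$ has the angle $\pi/\beta$, is
the least $\nu>0$ for which the Legendre function satisfies
$P_\nu(\cos(\pi/\beta))=0$. One end~$\cc$ is sharp, which means that its exponent
$\nu$ is less than~$1/2$. The other end has an exponent greater
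than~$1/2$.\footnote{The value $1/2$ is tacitly excluded in~\cite{PartII} as well.
The function $\rho^{1/2}P_{1/2}(\cos\phi)$ is not $H^2$ near a vertex, so the
splitting used there would fail.}

\medbreak

At each of the corners $\ee$, $\cc$ we use polar coordinates $(\rho,\phi)$ in the
$(r,z)$ plane. The angle is measured from an adjacent side, which is $\ga_a$ in
the case of~$\cc$. The following notations let us treat both corners together:
\[
\begin{array}{c|cccc}
 & n & \ell & Y(\phi) & \varpi(\phi)\\ \hline
\ee & 2 & \alpha & \sin(\alpha\phi) & a\\
\cc & 3 & \nu & P_\nu(\cos\phi) & \sin\phi
\end{array}
\]
The function $Y$ is smooth on $\ol\om$ minus the corner, because $\om$ is simply
connected and, for~$\cc$, because $\phi<\pi$. It vanishes on the sides of~$\ga_b$
through the corner. Near the corner,
$r\,\D r\,\D z=(1+O(\rho))\,\rho^{n-1}\varpi\,\D\rho\,\D\phi$. We put
\begin{equation}\label{eq:xi}
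\xi\bydef 2\ell+n-2\in(1,2),\qquad \kappa\bydef\xi\int Y^2\,\varpi\,\D\phi,
\end{equation}
where the integral runs over the aperture of the corner. At $\ee$, this gives
$\kappa=a\pi$.

\medbreak

Choose $\rho_0\in(0,a)$ so small that the two sets $\ol\om\cap\{\rho\le\rho_0\}$
are disjoint sectors, each meeting only the sides adjacent to its corner. Let
$\eta(\rho)$ be smooth, equal to~$1$ near~$0$ and to~$0$ for $\rho\ge\rho_0$, and
let $\eta_\eps(\rho)=\eta(\rho/\eps)$. These cut-off functions appear only in
the proofs, not in the algorithm.

We write $A\ls B$ if $A\le CB$ with $C$ independent of the data, of the mesh
size~$h$, and of $k$ and~$N$.

\subsection{Fourier expansion and 2D problems}
Let $L^2_1(\om)$ be the $L^2$ space for the measure $r\,\D r\,\D z$, with scalar
product $(\cdot\mid\cdot)$ and norm $\|\cdot\|$. The Sobolev spaces of order
$i=1,2$ for this measure are $H^i_1(\om)$, with norms $\|\cdot\|_{i,1}$. With
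$\nabla=(\pa_r,\pa_z)$ and $k\in\mathbb{Z}$, we set
\begin{gather*}
a_k(v,w)=(\nabla v\mid\nabla w)+k^2\,(v/r\mid w/r),\qquad \|v\|_{(k)}^2=a_k(v,v),\\
V_{(k)}=\{v\in H^1_1(\om):\ \|v\|_{(k)}<\infty,\ v=0\mbox{ on }\ga_b\},\qquad
\Delta_k=\pa_r^2+\frac1r\,\pa_r+\pa_z^2-\frac{k^2}{r^2}.
\end{gather*}
A function on $\Om$ is expanded as
$v=(2\pi)^{-1/2}\sum_k v^k(r,z)\,\E^{\I k\theta}$. Parseval's identity gives
\begin{equation}\label{eq:Parseval}
\|\pa_\theta^i v\|_{L^2(\Om)}^2=\sum_k k^{2i}\,\|v^k\|^2,\qquad
|v|_{H^1(\Om)}^2=\sum_k\|v^k\|_{(k)}^2,
\end{equation}
and the modes of~(\ref{eq:Poisson}) decouple~\cite[\S II.4]{BeDM99}:
\begin{equation}\label{eq:mode}
u^k\in V_{(k)},\qquad a_k(u^k,v)=(f^k\mid v)\quad\forall v\in V_{(k)}.
\end{equation}
This problem and its discrete version are linear with real coefficients, so we
may take $f^k$ real.

\medbreak

Until Section~\ref{sec:FSCM} we consider one mode $k$, and write
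\[
K=\max(1,|k|),\qquad m=\min(2,|k|),\qquad \mu=k^2-m^2.
\]
Thus $V_{(k)}=V_{(m)}$ and $\Delta_k=\Delta_m-\mu\,r^{-2}$. We have
\begin{equation}\label{eq:energy}
K\,\|v\|\ls\|v\|_{(k)}\quad\forall v\in V_{(k)},\qquad\qquad
K\,\|u^k\|_{(k)}\ls\|f^k\|.
\end{equation}
The first bound is Poincar\'e's inequality in $\Om$ if $k=0$, and otherwise
holds because $r$ is bounded. The second follows by taking $v=u^k$
in~(\ref{eq:mode}).

\section{Regular-singular decomposition in $\om$}\label{sec:dec}

The singular corners for the mode $k$ form the set $J=\{\ee,\cc\}$ if $k=0$, and
$J=\{\ee\}$ otherwise. Objects attached to a corner carry an index $j\in J$,
which we drop when one corner is considered at a time. The primal and dual
principal parts used in~\cite{PartII} are
\begin{align*}
\mbox{at }\ee:\quad&\f=\Bigl(\frac ra\Bigr)^m\rho^{\alpha}\,Y,&
p&=\Bigl(\frac ra\Bigr)^m\Bigl[1-\frac{2m+1}{2a}\,(r-a)\Bigr]\rho^{-\alpha}\,Y\,;\\
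\mbox{at }\cc:\quad&\f=\rho^{\nu}\,Y,& p&=\rho^{-\nu-1}\,Y.
\end{align*}
In both cases the leading terms are $\rho^\ell Y$ and $\rho^{\ell-\xi}Y$. We
split them as
\begin{equation}\label{eq:cut}
\f=S+t,\quad S\bydef\eta\,\f\,;\qquad\qquad p=D+s,\quad D\bydef\eta\,p.
\end{equation}
Then $S\in V_{(k)}$, while $s$ and $t$ are smooth on $\ol\om$ and vanish
on~$\ga_a$ if $k\neq0$. All these functions depend on $k$ only through
$m\in\{0,1,2\}$.

\subsection{A bound uniform in $k$}
We quote the classical corner expansion for the three operators $\Delta_0$,
$\Delta_1$, $\Delta_2$.

\begin{theorem}[{\cite[\S II.4]{BeDM99}}]\label{th:fixed}
Let $m\in\{0,1,2\}$ and $g\in L^2_1(\om)$. The variational solution in $V_{(m)}$
of $-\Delta_mv=g$ is of the form $v=w+\sum_{j\in J}\lambda_jS_j$, where
$w\in H^2_1(\om)\cap V_{(m)}$, $w\,\E^{\I m\theta}\in H^2(\Om)$, and
$\|w\|_{2,1}+\sum_j|\lambda_j|\ls\|g\|$.
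\end{theorem}
The edge function is often written with $1$ or $\E^{-m\rho}$ in place of
$(r/a)^m$. This only changes it by an $H^2$ function supported away from the
axis. The norm estimate follows from the splitting by the closed graph theorem.

\medbreak

As in~\cite{PartII}, the higher modes are reduced to $m=2$ through a bound on
$r^{-2}u^k$. We obtain it directly from~(\ref{eq:mode}), with a weighted test
function in the manner of Agmon~\cite{Agmo82}.

\begin{lemma}\label{lem:split}
For every $k$, there holds
\begin{equation}\label{eq:split}
u^k=w+\sum_{j\in J}\lambda_j\,S_j,\qquad
\|w\|_{2,1}+\sum_{j\in J}|\lambda_j|\ls\|f^k\|,
\end{equation}
with $w$ as in Theorem~\ref{th:fixed}.
\end{lemma}
\begin{pf}
We have $-\Delta_mu^k=g\bydef f^k-\mu\,r^{-2}u^k$, so it suffices to show that
$\|g\|\le2\|f^k\|$ when $\mu\ne0$. Let $\zeta=(r+\eps)^{-1}$ with $\eps>0$. Then
$\zeta^2u^k\in V_{(k)}$, $|\nabla\zeta|=\zeta^2$ and $\zeta\le1/r$. Hence
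\[
(f^k\mid\zeta^2u^k)=a_k(u^k,\zeta^2u^k)
=\|\nabla(\zeta u^k)\|^2-\|u^k\nabla\zeta\|^2+k^2\|\zeta u^k/r\|^2
\ge(k^2-1)\,\|\zeta^2u^k\|^2 .
\]
So $(k^2-1)\|\zeta^2u^k\|\le\|f^k\|$. Letting $\eps\to0$, we get
$\mu\,\|r^{-2}u^k\|\le\|f^k\|$ by monotone convergence.
\end{pf}

\subsection{The singularity coefficients}
The next formula is of the type introduced by Maz'ya and
Plamenevski\u{\i}~\cite{MaPl77} and used in~\cite{BlDo82}. Derivatives of $p$
and~$D$ are taken pointwise in~$\om$.

\begin{lemma}\label{lem:extract}
At each corner of $J$, we have $D\in L^2_1(\om)$, $\|\Delta_kD\|\ls K^2$, and
\begin{equation}\label{eq:extract}
\kappa\,\lambda=(f^k\mid D)+(u^k\mid\Delta_kD).
\end{equation}
\end{lemma}
\begin{pf}
As $\xi<2$, the function $\rho^{\ell-\xi}$ belongs to $L^2_1(\om)$, and so
does~$D$. At~$\cc$, Legendre's equation gives $\Delta_0p=0$. At~$\ee$, write
$p=b(r)H$, where $H=\rho^{-\alpha}Y$ satisfies $(\pa_r^2+\pa_z^2)H=0$. Since
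$b(a)=1$ and $b'(a)=-1/(2a)$, we find near~$\ee$:
\[
\Delta_mp=(\Delta_mb)\,H+(2b'+b/r)\,\pa_rH=O(\rho^{-\alpha}).
\]
Thus $\Delta_mD\in L^2_1(\om)$ in both cases. If $\mu\neq0$, the support of $D$
avoids the axis. Hence $\|\Delta_kD\|\ls K^2$.

For $\eps$ so small that $\eta=1$ on the support of~$\eta_\eps$, let
$D_\eps=(1-\eta_\eps)D$. The function $D_\eps\E^{\I k\theta}$ is smooth on
$\ol\Om$ and vanishes on $\pa\Om$. By~(\ref{eq:mode}) and Green's formula,
$(f^k\mid D_\eps)=-(u^k\mid\Delta_kD_\eps)$, that is,
\begin{equation}\label{eq:Teps}
(f^k\mid D_\eps)+\bigl(u^k\mid(1-\eta_\eps)\Delta_kD\bigr)=(u^k\mid T_\eps).
\end{equation}
Here $T_\eps$ is supported where $\rho$ is comparable to $\eps$, and
\[
T_\eps=2\,\eta_\eps'\,\pa_\rho p+p\,\Delta_0\eta_\eps
=\Bigl[\eta_\eps''+\frac{1-\xi}{\rho}\,\eta_\eps'\Bigr]\rho^{\ell-\xi}\,Y
+O(\eps^{\ell-\xi-1}),
\]
because $2(\ell-\xi)+n-1=1-\xi$. By the Sobolev imbeddings of $H^2$ in dimensions
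two and three, $w$ is H\"older continuous with any exponent less than~$1$
near~$\ee$, and with exponent $1/2$ near~$\cc$ when $k=0$. As $w$ vanishes at the
corner, (\ref{eq:split}) gives $u^k=\lambda\,\rho^\ell\,Y+o(\rho^\ell)$.
Therefore, as $\eps\to0$ with $k$ fixed,
\[
(u^k\mid T_\eps)=\lambda\int_0^\infty\bigl[\rho\,\eta_\eps''+(1-\xi)\,\eta_\eps'\bigr]\,\D\rho
\ \int Y^2\varpi\,\D\phi+o(1)=\kappa\,\lambda+o(1),
\]
since the first integral equals $1-(1-\xi)=\xi$. The left-hand side
of~(\ref{eq:Teps}) tends to the right-hand side of~(\ref{eq:extract}) by
dominated convergence.
\end{pf}

\section{Interpolation estimates}\label{sec:int}

Take a shape-regular family of triangulations of~$\om$. The mesh size $h$ is at
most the diameter of~$\om$, so $h\ls1$. Let $V^h$ be the space of continuous
piecewise affine functions, $\Pi_h$ the Lagrange interpolation operator, and
$V^h_{(k)}=V^h\cap V_{(k)}$. The elements of $V^h_{(k)}$ are those which vanish at
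the \emph{Dirichlet nodes}, namely the nodes of $\ga_b$ if $k=0$, and those
of~$\pa\om$ otherwise. We quote the estimates of Mercier and Raugel.

\begin{theorem}[{\cite[\S4 and Prop.~6.1]{MeRa82}}]\label{th:MR}
Any $v\in H^2_1(\om)$ is continuous on $\ol\om$, and
\begin{equation}\label{eq:MR}
\|v-\Pi_hv\|+h\,\|\nabla(v-\Pi_hv)\|\ls h^2\,\|v\|_{2,1}.
\end{equation}
If moreover $v/r\in L^2_1(\om)$, then $v=0$ on $\ga_a$ and
$\|(v-\Pi_hv)/r\|\ls h\,\|v\|_{2,1}$.
\end{theorem}
In particular,
\begin{equation}\label{eq:MRk}
\|v-\Pi_hv\|_{(k)}\ls K\,h\,\|v\|_{2,1}\qquad
\mbox{if }v\in H^2_1(\om)\mbox{ and }\|v\|_{(k)}<\infty.
\end{equation}
We shall measure errors with the semi-norm
\[
d(v)\bydef\inf\bigl\{\|v-v_h\|_{(k)}:\ v_h\in V^h_{(k)}\bigr\}.
\]
It vanishes on $V^h_{(k)}$. By Pythagoras' theorem, it equals $\|v\|_{(k)}$ when
$v$ is $a_k$-orthogonal to~$V^h_{(k)}$, whether or not $v$ vanishes on~$\ga_b$.

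\begin{lemma}\label{lem:approx}
The terms of~(\ref{eq:split}) satisfy
\[
d(w)\ls K\,h\,\|f^k\|,\qquad d(S_j)\ls h^{1/2}+K\,h.
\]
\end{lemma}
\begin{pf}
The first bound follows from (\ref{eq:MRk}) and~(\ref{eq:split}). Since
$d(S)\le\|S\|_{(k)}\ls K$, we may assume $h\le\min(1,(a-\rho_0)/2)$ when proving
the second. The function $v=(1-\eta_h)S$ is smooth and belongs to~$V_{(k)}$. For
$i\le2$ we have $|\nabla^iS|\ls\rho^{\ell-i}$ and $|\nabla^i\eta_h|\ls\rho^{-i}$.
Integration against $\rho^{n-1}\D\rho$ gives, in view of~(\ref{eq:xi}),
\[
\|\eta_hS\|+h\,\|\nabla(\eta_hS)\|+h^2\,\|v\|_{2,1}\ls h^{1+\xi/2}\le h^{3/2}.
\]
By~(\ref{eq:MR}), the function $E=S-\Pi_hv=\eta_hS+(v-\Pi_hv)$ then satisfies
$\|E\|\ls h^{3/2}$ and $\|\nabla E\|\ls h^{1/2}$. If $k\ne0$, the corner
is~$\ee$ and $r\ge(a-\rho_0)/2$ on the support of~$E$. In all cases,
$d(S)\le\|E\|_{(k)}\ls h^{1/2}+K\,h^{3/2}$.
\end{pf}

\section{Discrete formulation and analysis of the SCM}\label{sec:SCM}

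\subsection{The algorithm}
Here is the method of~\cite[\S5]{PartII}, written for all modes at once. The
functions of Steps~1 and~2 are computed once for each $m\in\{0,1,2\}$ and each
corner of~$J$.

\medbreak
\no\underline{\bf Step 1}. The discrete dual singular function is
$p_s^h=p+\widehat p_h$. Here $\widehat p_h\in V^h$ equals $-p$ at the Dirichlet
nodes, with the value $0$ at the corner itself, and
\begin{equation}\label{eq:ph}
a_m(\widehat p_h,v_h)=(\Delta_mp\mid v_h)+Q(v_h)\quad\forall v_h\in V^h_{(k)}.
\end{equation}
The integral converges, since $\Delta_mD\in L^2_1(\om)$ and $\Delta_ms=O(1/r)$.
The term $Q$ is the quadrature error, if any. In~\cite{PartII} it is assumed that
$|Q(v_h)|\ls h^2\|v_h\|_{1,1}$. We only need
\begin{equation}\label{eq:Q}
|Q(v_h)|\ls h^{1/2}\,\|v_h\|_{1,1}.
\end{equation}

\no\underline{\bf Step 2}. The discrete primal singular function is
\begin{equation}\label{eq:phih}
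\f_s^h=\delta_h\,(\f-\Pi_h\f)+\f_h^0,\qquad
\delta_h=\|p_s^h\|^2/\kappa,\qquad \f_h^0\in V^h_{(k)}.
\end{equation}
Note that $\delta_h>0$, as $p$ is unbounded. In~\cite{PartII}, $\f_h^0$ is found
from a Galerkin discretisation, with quadrature, of $-\Delta_m\f_s^h=p_s^h$. Our
proof holds for \emph{any} $\f^0_h\in V^h_{(k)}$. In particular, $\Pi_h\f$ may be
replaced by any other element of $V^h$ with the same values at the Dirichlet
nodes.

\medbreak
\no\underline{\bf Step 3}. Let $z_h\in V^h_{(k)}$ be the ordinary Galerkin
solution:
\begin{equation}\label{eq:zh}
a_k(z_h,v_h)=(f^k\mid v_h)\quad\forall v_h\in V^h_{(k)}.
\end{equation}
For each corner of $J$, set
\begin{equation}\label{eq:ch}
c^h=\begin{cases}
0&\mbox{if }|k|\ge2\mbox{ and }|k|\ge C^\star h^{-1/(2-\alpha_0)},\\[1mm]
\dfrac{(f^k-\mu\,r^{-2}z_h\mid p_s^h)}{\|p_s^h\|^2}&\mbox{otherwise},
\end{cases}
\end{equation}
where $C^\star>0$ and $\alpha_0\in(1/2,\alpha)$ are fixed. If $\mu\ne0$, both
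$z_h$ and $p_s^h$ are $O(r)$ near the axis, so the integral converges. If
$\mu=0$, $z_h$ is needed only in the analysis.

\medbreak
\no\underline{\bf Step 4}. The SCM solution is
$u^k_h=\tilde u^k_h+\sum_{j\in J}c^h_j\,\f^h_{s,j}$, where
$\tilde u^k_h\in V^h_{(k)}$ is determined by
\begin{equation}\label{eq:uh}
a_k(u^k_h,v_h)=(f^k\mid v_h)\quad\forall v_h\in V^h_{(k)}.
\end{equation}

\subsection{Approximation of the singularity coefficients}
The coefficient of $\f$ in $u^k_h$ is $\lambda^h\bydef c^h\,\delta_h$. The norm
of $p_s^h$ cancels in this product, which we compare directly with~$\lambda$.

\begin{lemma}\label{lem:coef}
Let $\tau=K\,h^{1/2}$. At each corner of $J$, there holds
\[
|\lambda-\lambda^h|\ls\min(1,\tau)\,\|f^k\|.
\]
\end{lemma}
\begin{pf}
In the first case of~(\ref{eq:ch}) we have $\lambda^h=0$, and $1\ls\tau$ because
$1/(2-\alpha_0)>1/2$. So~(\ref{eq:split}) gives the result.

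In the second case, $\kappa\,\lambda^h=(f^k-\mu\,r^{-2}z_h\mid p_s^h)$.
Using~(\ref{eq:cut}), write
\[
p_s^h=D+\sigma+y_h,\qquad \sigma\bydef s-\Pi_hs,\qquad y_h\bydef\widehat p_h+\Pi_hs.
\]
As $\widehat p_h=-s$ at the Dirichlet nodes, $y_h$ belongs to $V^h_{(k)}$. Green's
formula gives $a_m(z_h,s)=-(z_h\mid\Delta_ms)$, since $z_h=0$ on~$\ga_b$ and
$r=0$ on~$\ga_a$. Now test~(\ref{eq:zh}) with $y_h=\widehat p_h+s-\sigma$,
and~(\ref{eq:ph}) with~$z_h$:
\[
(f^k-\mu\,r^{-2}z_h\mid y_h)=a_m(z_h,y_h)
=(z_h\mid\Delta_mD)-a_m(z_h,\sigma)+Q(z_h).
\]
Adding $(f^k-\mu\,r^{-2}z_h\mid D+\sigma)$ to both sides, we reach a formula
from which $\widehat p_h$ has disappeared:
\begin{equation}\label{eq:key}
\kappa\,\lambda^h=(f^k\mid D)+(z_h\mid\Delta_kD)+R,\qquad
R\bydef(f^k\mid\sigma)-a_k(z_h,\sigma)+Q(z_h).
\end{equation}

We have $\|\sigma\|\ls h^2$ and $\|\sigma\|_{(k)}\ls K\,h$ by (\ref{eq:MR})
and~(\ref{eq:MRk}). Since $z_h$ is the $a_k$-orthogonal projection of $u^k$,
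(\ref{eq:energy}) yields
\[
\|z_h\|_{1,1}\ls\|z_h\|_{(k)}\ls K^{-1}\|f^k\|,\qquad
K\,\|u^k-z_h\|\ls\|u^k-z_h\|_{(k)}=d(u^k).
\]
With~(\ref{eq:Q}), this shows that $|R|\ls h^{1/2}\|f^k\|$.
Subtracting~(\ref{eq:key}) from~(\ref{eq:extract}), we obtain
\[
|\lambda-\lambda^h|\ls K^2\,\|u^k-z_h\|+|R|\ls K\,d(u^k)+h^{1/2}\,\|f^k\|.
\]
If $\tau\ge1$, we conclude with $K\,d(u^k)\le K\|u^k\|_{(k)}\ls\|f^k\|$. If
$\tau\le1$, we use $h^{1/2}\le\tau$ and Lemma~\ref{lem:approx}, which together
with~(\ref{eq:split}) gives $K\,d(u^k)\ls(\tau+\tau^2)\,\|f^k\|$.
\end{pf}

\subsection{Approximation of $u^k$}

\begin{theorem}\label{th:mode}
For every $k\in\mathbb{Z}$, the SCM solution satisfies
\[
\|u^k-u^k_h\|_{(k)}\ls K\,h\,\|f^k\|.
\]
\end{theorem}
\begin{pf}
By (\ref{eq:mode}) and~(\ref{eq:uh}), the error is $a_k$-orthogonal to
$V^h_{(k)}$, so $\|u^k-u^k_h\|_{(k)}=d(u^k-u^k_h)$. The functions $\tilde u^k_h$,
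$\f^0_{h,j}$ and $\Pi_hS_j$ all lie in $V^h_{(k)}$. Hence (\ref{eq:cut}),
(\ref{eq:split}) and~(\ref{eq:phih}) give, modulo $V^h_{(k)}$,
\[
u^k-u^k_h\equiv w-\sum_{j\in J}\lambda_j^h\,(t_j-\Pi_ht_j)
+\sum_{j\in J}(\lambda_j-\lambda_j^h)\,S_j.
\]
We apply $d$ to each term. Lemma~\ref{lem:approx} bounds $d(w)$. Next,
$|\lambda_j^h|\ls\|f^k\|$ by Lemmas \ref{lem:split} and~\ref{lem:coef}, while
$\|t_j-\Pi_ht_j\|_{(k)}\ls K\,h$ by~(\ref{eq:MRk}). Finally, Lemmas
\ref{lem:approx} and~\ref{lem:coef} give
\[
|\lambda_j-\lambda_j^h|\,d(S_j)\ls\min(1,\tau)\,(1+\tau)\,h^{1/2}\,\|f^k\|
\le2\,\tau\,h^{1/2}\,\|f^k\|=2\,K\,h\,\|f^k\|.
\]
The three contributions are of the announced size.
\end{pf}

\begin{remark}
The analysis of the mode $0$ in~\cite[\S3.3]{PartII} asserts that the two exact
dual singular functions are orthogonal in $L^2_1(\om)$. This is not the case.
These functions are $p_s=D+y$, where $y\in V_{(0)}$ solves
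$-\Delta_0y=\Delta_0D$, and~(\ref{eq:extract}) reads
$\kappa\lambda=(f^0\mid p_s)$. If $f^0\ge0$, then $u^0\ge0$, and so
$\lambda\ge0$. Both functions $p_s$ are thus non-negative; being harmonic in $\Om$
and non-zero, they are positive. The proof above does not rely on that
assertion, and shows that the algorithm needs no correction.
\end{remark}

\section{Convergence of the FSCM}\label{sec:FSCM}

For $N\ge1$, and with the normalisation of Section~\ref{sec:setting}, the FSCM
solution is
\[
u_h^{[N]}=\frac1{\sqrt{2\pi}}\sum_{k=-N}^Nu^k_h(r,z)\,\E^{\I k\theta}.
\]
The second estimate below is the main result of~\cite{PartII}, namely its
Theorem~6.2. No relation between $h$ and $N$ is assumed.

\begin{theorem}\label{th:main}
Let $u$ solve~(\ref{eq:Poisson}). If $f$ and $\pa_\theta f$ belong to $L^2(\Om)$,
then
\[
\bigl|u-u_h^{[N]}\bigr|_{H^1(\Om)}\ls(h+N^{-1})\,\|f\|_{L^2(\Om)}
+h\,\|\pa_\theta f\|_{L^2(\Om)}.
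\]
In particular, if also $\pa_\theta^2f\in L^2(\Om)$, then
\[
\bigl|u-u_h^{[N]}\bigr|_{H^1(\Om)}\ls(h+N^{-1})\,
\Bigl\{\|f\|_{L^2(\Om)}+\|\pa_\theta^2f\|_{L^2(\Om)}\Bigr\}.
\]
The constants depend only on $\om$, the shape regularity of the meshes, the
parameters $C^\star$ and~$\alpha_0$, and the constant in~(\ref{eq:Q}).
\end{theorem}
\begin{pf}
We use Theorem~\ref{th:mode} for $|k|\le N$, and~(\ref{eq:energy}) for $|k|>N$:
\begin{align*}
\bigl|u-u_h^{[N]}\bigr|_{H^1(\Om)}^2
&=\sum_{|k|\le N}\|u^k-u^k_h\|_{(k)}^2+\sum_{|k|>N}\|u^k\|_{(k)}^2\\
&\ls h^2\sum_k(1+k^2)\,\|f^k\|^2+N^{-2}\sum_k\|f^k\|^2.
\end{align*}
By~(\ref{eq:Parseval}), this is the first estimate. The second follows, since
$k^2\le k^4$ for all integers~$k$.
\end{pf}

\section{Conclusion}

The output of the FSCM depends on the computed singular functions only through
the numbers~$\lambda^h$. Formula~(\ref{eq:key}) expresses these numbers in terms
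of the ordinary Galerkin solution. The optimal rate therefore follows from the
corner expansion for three fixed operators, Lagrange interpolation, and Galerkin
orthogonality.

\medbreak

The argument also leaves some freedom in the implementation. The Galerkin problem
for $\f_h^0$ can be skipped without changing $u_h^k$. A quadrature error of
order $h^{1/2}$ is acceptable in Step~1. The threshold in~(\ref{eq:ch}) may be
replaced by any other one which exceeds a fixed positive multiple of $h^{-1/2}$,
or be removed altogether.

\begin{thebibliography}{99}

\bibitem{Agmo82}
S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order
Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AsCS98}
F. Assous, P. Ciarlet, Jr, E. Sonnendr\"ucker, Resolution of the Maxwell
equations in a domain with reentrant corners, \emph{Mod\'el. Math. Anal.
Num\'er.} {\bf32} (1998), 359--389.

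\bibitem{BeDM99}
C. Bernardi, M. Dauge, Y. Maday, \emph{Spectral Methods for Axisymmetric
Domains}, Gauthier-Villars and North-Holland, 1999.

\bibitem{BlDo82}
H. Blum, M. Dobrowolski, On finite element methods for elliptic equations on
domains with corners, \emph{Computing} {\bf28} (1982), 53--63.

\bibitem{Bren99}
S. C. Brenner, Multigrid methods for the computation of singular solutions and
stress intensity factors~I: corner singularities, \emph{Math. Comp.} {\bf68}
(1999), 559--583.

\bibitem{CiHe03}
P. Ciarlet, Jr, J. He, The Singular Complement Method for 2d scalar problems,
\emph{C. R. Acad. Sci. Paris, Ser.~I} {\bf336} (2003), 353--358.

\bibitem{PartI}
P. Ciarlet, Jr, B. Jung, S. Kaddouri, S. Labrunie, J. Zou, The Fourier Singular
Complement Method for the Poisson problem. Part~I: prismatic domains,
\emph{Numer. Math.} {\bf101} (2005), 423--450; arXiv:math/0609394.

\bibitem{PartII}
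P. Ciarlet, Jr, B. Jung, S. Kaddouri, S. Labrunie, J. Zou, The Fourier Singular
Complement Method for the Poisson problem. Part~II: axisymmetric domains,
\emph{Numer. Math.} {\bf102} (2006), 583--610; arXiv:math/0609396. Statement
numbers refer to the arXiv version.

\bibitem{CiLa11}
P. Ciarlet, Jr, S. Labrunie, Numerical solution of Maxwell's equations in
axisymmetric domains with the Fourier Singular Complement Method,
\emph{Differ. Equ. Appl.} {\bf3} (2011), 113--155.

\bibitem{Hein96}
B. Heinrich, The Fourier-finite-element method for Poisson's equation in
axisymmetric domains with edges, \emph{SIAM J. Numer. Anal.} {\bf33} (1996),
1885--1911.

\bibitem{KiLe16}
S. Kim, H.-C. Lee, A finite element method for computing accurate solutions for
Poisson equations with corner singularities using the stress intensity factor,
\emph{Comput. Math. Appl.} {\bf71} (2016), 2330--2337.

\bibitem{MaPl77}
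V. G. Maz'ya, B. A. Plamenevski\u{\i}, On the coefficients in the asymptotics of
solutions of elliptic boundary value problems in domains with conical points
(in Russian), \emph{Math. Nachr.} {\bf76} (1977), 29--60.

\bibitem{MeRa82}
B. Mercier, G. Raugel, R\'esolution d'un probl\`eme aux limites dans un ouvert
axisym\'etrique par \'el\'ements finis en $r,z$ et s\'eries de Fourier
en~$\theta$, \emph{RAIRO Anal. Num\'er.} {\bf16} (1982), 405--461.

\bibitem{NkJu20}
B. Nkemzi, M. Jung, The Fourier-finite-element method for Poisson's equation in
three-dimensional axisymmetric domains with edges: computing the edge flux
intensity functions, \emph{J. Numer. Math.}, published online 2019,
doi:10.1515/jnma-2019-0002.

\end{thebibliography}

\end{document}
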